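\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\QSh}{\mathrm{QSh}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Sym}{\widehat{\mathrm{Sym}}}
\newcommand{\Pent}{\mathrm{Pent}}
\newcommand{\GRT}{\mathrm{GRT}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\Pa}{\mathrm{Pa}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\dk}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}

\title[Deformations of shuffles and the pentagon equation]
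{Deformations of shuffles over associative algebras and the pentagon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shuffle algebras, quasi-shuffle algebras, cofree Hopf algebras, Drinfeld associators}
\subjclass{05E05, 16T30, 17B62}

\begin{document}

\begin{abstract}
Foissy, Patras and Thibon determined the natural coalgebra endomorphisms of the shuffle algebra $\Sh(A)$ over a commutative algebra $A$, and studied the deformations of $\Sh(A)$ obtained from them by conjugacy. We drop both the commutativity of $A$ and the restriction to conjugates, and classify all natural deformations of the Hopf algebra $\Sh(A)$ over a field $k$ of characteristic zero. Up to natural isomorphism, they consist of $\Sh$ itself and of exactly one deformation for each group-like solution of Drinfeld's pentagon equation. The nontrivial ones are thus parametrized by $k\times\GRT_1(k)$, where $\GRT_1$ is the graded Grothendieck--Teichm\"uller group.

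We also show that the natural Hopf endomorphisms of a nontrivial deformation, such as the quasi-shuffle algebra, are the trivial one and the powers $S^{2t}$, $t\in k$, of the squared antipode. As an application, we obtain a one-parameter family of pairwise non-isomorphic products which agree with the quasi-shuffle up to total length three.
\end{abstract}

\maketitle

\section*{Introduction}

The shuffle and quasi-shuffle products make the tensor coalgebra $T(A)$ over an algebra $A$ into a Hopf algebra, compatibly with algebra morphisms. They govern iterated integrals and iterated sums, and neither of them requires $A$ to be commutative \cite{NR,Loday}. One may ask which other products of this kind exist.

For commutative algebras, the answer rests on the main theorem of Foissy, Patras and Thibon \cite{FPT}: the natural coalgebra endomorphisms of $T(A)$ form the monoid of power series without constant term, under substitution. Conjugating the shuffle product by such series gives a family of natural products, in which the quasi-shuffle is reached through Hoffman's exponential \cite{Hoffman}. This calculus was developed in \cite{HI,FP1} and related to formal group laws in \cite{BNT}. Later, every commutative cofree Hopf algebra was shown to be naturally isomorphic to a shuffle algebra \cite{BFT,FP2}. In all these cases, the deformed product is a conjugate of the shuffle product.

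The present article solves the classification problem for associative algebras, where this is no longer true. The monoid of power series is replaced by a monoid built on the group algebras of the symmetric groups. This step is easy; the difficulty is to find the orbits and the stabilizers of its invertible elements on the set of all natural products. We prove that, besides the orbit of the shuffle product, there is exactly one orbit for each group-like solution of Drinfeld's pentagon equation (Theorem \ref{main}). The quasi-shuffle algebra is therefore one point of an infinite-dimensional moduli space. The stabilizer of each nontrivial deformation is the one-parameter group generated by the square of the antipode (Theorem \ref{morph}). The first new products can be detected on words of total length four (Corollary \ref{family}).

The closest earlier work that we know of is that of Enriquez \cite{En}. He considered the analogous products over Lie algebras and related them to quantization functors of Lie bialgebras; see also \cite{MW} for the relation between universal quantizations and associators. The proof below uses several ideas due to others. Passing from cofree Hopf algebras to Lie bialgebras through the Etingof--Kazhdan theorem goes back to Tamarkin \cite{Ta1} and is also used in \cite{En}. The chain models of the Gerstenhaber operad come from \cite{Ta2}. The appearance of the Grothendieck--Teichm\"uller Lie algebra in the deformation theory of this operad, and in its Hochschild cohomology, is known from \cite{Wi,TW}. The new points are the classification itself, the determination of the morphisms, and a combinatorial argument on forests which settles the degenerate case.

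\section{The shuffle algebra over an associative algebra}

Throughout, $k$ is a field of characteristic zero. An \emph{algebra} is an associative $k$-algebra, not assumed to be unital or commutative, and \emph{natural} means compatible with all algebra morphisms.

The product of an algebra $A$ is denoted by $a\cdot b$, and the tensors in $T(A)=\bigoplus_{n\ge0}A^{\otimes n}$ are denoted by words. We equip $T(A)$ with the deconcatenation coproduct $\Delta$, and write $\pi$ for the projection onto $A$. This coalgebra is cofree: if $B$ is a conilpotent coaugmented coalgebra, then $\phi\mapsto\pi\circ\phi$ is a bijection from the coalgebra morphisms $B\to T(A)$ onto the linear maps $B\to A$ vanishing at $1$.

The quasi-shuffle product has unit $1$ and satisfies, for letters $a,b$ and words $u,v$,
$$au\star bv=a(u\star bv)+b(au\star v)+(a\cdot b)(u\star v).$$
Omitting the last term gives the shuffle product. The resulting Hopf algebras are $\QSh(A)$ and $\Sh(A)$.

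Let $\As(n)\cong k[\SG_n]$ be the space of multilinear noncommutative polynomials in $x_1,\dots,x_n$. The next lemma is the associative version of the Schur--Weyl duality of \cite{NPT}.

\begin{lemma}\label{SW}
Let $F$ be the free algebra on $x_1,\dots,x_n$. A natural linear map $A^{\otimes n}\to A^{\otimes r}$ is given by substitution in a unique element of $F^{\otimes r}$ of degree one in each $x_i$. The same holds if $A$ only runs over finite-dimensional nilpotent algebras.
\end{lemma}

Indeed, the map is determined by its value on $x_1\otimes\dots\otimes x_n$. Naturality under $x_i\mapsto 2x_i$ shows that this value has degree one in $x_i$. In the nilpotent case, one argues with the quotients of $F$ by the words of length $>N$, for $N\ge n$.\qed

In particular, the natural maps $A^{\otimes n}\to A$ form the space $\As(n)$. A natural map never increases the length. If it vanishes on the algebras with null product, then it strictly decreases the length.

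\section{Natural coalgebra endomorphisms}

Set $\D=\prod_{n\ge1}\As(n)$, with the substitution product
$$(P\circ P')_n=\sum_{i_1+\dots+i_r=n}P_r\big(P'_{i_1}(x_1,\dots,x_{i_1}),\dots,P'_{i_r}(x_{n-i_r+1},\dots,x_n)\big).$$
We identify $P_1$ with a scalar. For $P\in\D$, define $\phi_P(1)=1$ and
$$\phi_P(a_1\dots a_n)=\sum_{i_1+\dots+i_r=n}P_{i_1}(a_1,\dots,a_{i_1})\otimes\dots\otimes P_{i_r}(a_{n-i_r+1},\dots,a_n).$$

\begin{prop}\label{endo}
The map $P\mapsto\phi_P$ is an isomorphism from $\D$ onto the monoid of natural coalgebra endomorphisms of $T(A)$. The endomorphism $\phi_P$ is invertible if and only if $P_1\ne0$.
\end{prop}

The argument of \cite[Section 2]{FPT} applies. By cofreeness, a natural endomorphism $\phi$ amounts to the natural maps $\pi\circ\phi:A^{\otimes n}\to A$, hence to an element of $\D$ by Lemma \ref{SW}. Applying $\pi$ to $\phi_P\circ\phi_{P'}$ gives $P\circ P'$. Finally, $\phi_P$ acts on $A^{\otimes n}$ as the scalar $P_1^n$ modulo shorter words.\qed

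Restriction to commutative algebras is the surjection $P\mapsto\sum_nP_n(X,\dots,X)$ from $\D$ onto the monoid $Xk[[X]]$ of \cite{FPT}. We write $\D_1$ for the group of elements with $P_1=1$, and call them tangent to the identity.

\section{Deformations of shuffles}

\begin{defi}
A \emph{natural deformation} of $\Sh$ is a natural bialgebra structure on the vector spaces $T(A)$, with the usual unit and counit, which is that of $\Sh(A)$ whenever the product of $A$ is null. When its coproduct is $\Delta$, its product is called a \emph{natural product}.
\end{defi}

\begin{lemma}\label{straight}
Every natural deformation is naturally isomorphic to one with coproduct $\Delta$. In particular, it is a Hopf algebra.
\end{lemma}

Let $\Delta'$ be its coproduct. By Lemma \ref{SW}, $\Delta'-\Delta$ strictly decreases the total length, so that $\Delta'$ is conilpotent. The coalgebra morphism $(T(A),\Delta')\to(T(A),\Delta)$ which lifts $\pi$ is natural. It is the identity modulo shorter words, hence invertible. Conilpotent bialgebras have an antipode.\qed

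By cofreeness, a natural product $*$ is determined by the polynomials $M_{pq}\in\As(p+q)$ such that
$$\pi(a_1\dots a_p*b_1\dots b_q)=M_{pq}(a_1,\dots,a_p,b_1,\dots,b_q),\qquad p,q\ge1.$$
These are the $B_\infty$-operations of \cite{LR}. They vanish when the product of $A$ is null, so any natural bialgebra product for $\Delta$ is a deformation of the shuffle product. If $M_{11}=r\,x_1x_2+s\,x_2x_1$, we have for $a,b\in A$
$$a*b-b*a=\lambda\,(a\cdot b-b\cdot a),\qquad\lambda:=r-s.$$
We call $\lambda$ the \emph{commutator constant} of $*$. It is $0$ for the shuffle and $1$ for the quasi-shuffle. An invertible $P\in\D$ acts on natural products by conjugacy, sending $*$ to $(u,v)\mapsto\phi_P(\phi_P^{-1}u*\phi_P^{-1}v)$. This replaces $\lambda$ by $\lambda/P_1$.

The antipode $S$ of a natural product satisfies $S(a)=-a$ and $S(ab)=a*b-ab$, whence
\begin{equation}\label{S2}
S^2(a)=a,\qquad S^2(ab)=ab-\lambda\,(a\cdot b-b\cdot a).
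\end{equation}
Thus $S^2$ is a natural Hopf automorphism, tangent to the identity. Since $S^2-\id$ decreases the length, $S^{2t}:=\sum_r\binom tr(S^2-\id)^r$ is defined for all $t\in k$. It is a Hopf automorphism, because the required identities are polynomial in $t$ and hold for $t\in\mathbb N$.

Let us recall the pentagon equation. The Lie algebra $\dk_n$ has generators $t_{ij}=t_{ji}$ of \emph{weight} one, for $1\le i\ne j\le n$. Its relations are $[t_{ij},t_{pq}]=0$ and $[t_{ij},t_{ip}+t_{jp}]=0$, for distinct indices. In weights $\ge2$, $\dk_3$ coincides with the free Lie algebra on $t_{12},t_{23}$. Let $\Pent(k)$ be the set of exponentials $\Phi(X,Y)$ of Lie series without linear term such that, in the completion of $U\dk_4$,
\begin{multline}\label{pent}
\Phi(t_{12},t_{23}+t_{24})\,\Phi(t_{13}+t_{23},t_{34})\\
=\Phi(t_{23},t_{34})\,\Phi(t_{12}+t_{13},t_{24}+t_{34})\,\Phi(t_{12},t_{23}).
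\end{multline}
For $w\ge2$, let $Z_w$ be the space of Lie polynomials $\psi(X,Y)$ of degree $w$ satisfying the linearized equation, in which the products of \eqref{pent} are replaced by sums. We set $Z_1=0$. If two elements of $\Pent(k)$ first differ in weight $w$, their difference in this weight belongs to $Z_w$.

We shall use the following results.
\begin{itemize}
\item (Furusho \cite{Fu}, see also \cite{BD}.) An element $\Phi=1+\kappa[X,Y]+\cdots$ of $\Pent(k)$ satisfies Drinfeld's hexagon equations with parameter $\sqrt{24\kappa}\in\bar k$. For $w\ge3$, $Z_w$ is the weight $w$ part of the Lie algebra $\grt_1$ of the prounipotent group $\GRT_1$.
\item (Drinfeld \cite[Section 5]{Dr}.) The group $\GRT_1$ acts simply transitively on the solutions of the pentagon and hexagon equations with a given parameter, by
$$\Phi\cdot g=\Phi(gXg^{-1},Y)\,g.$$
There is an even solution $1+\frac1{24}[X,Y]+\cdots$ with rational coefficients.
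\end{itemize}
Multiplying the weight $2j$ part of the even solution by $(24\kappa)^j$ shows that every $\kappa\in k$ occurs. The element of $\GRT_1(\bar k)$ relating two solutions defined over $k$ is unique, hence defined over $k$. This gives a bijection $\Pent(k)\cong k\times\GRT_1(k)$. We also obtain:

\begin{lemma}\label{extend}
For $\Phi\in\Pent(k)$ and $\psi\in Z_w$, there exists $\Phi'\in\Pent(k)$ such that $\Phi'\equiv\Phi+\psi$ modulo weights $>w$.
\end{lemma}

For $w=2$, this says that every $\kappa$ occurs. For $w\ge3$, one acts on $\Phi$ by the exponential of $\psi\in\grt_1$.\qed

We can now state the classification.

\begin{theo}\label{main}
Let $k$ be a field of characteristic zero.
\begin{enumerate}
\item Every natural product with $\lambda=0$ is conjugate under $\D_1$ to the shuffle product.
\item For each $\lambda\ne0$, the $\D_1$-orbits of natural products with commutator constant $\lambda$ are in bijection with $\Pent(k)$.
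\end{enumerate}
Consequently, the natural deformations of $\Sh$, up to natural isomorphism, are in bijection with
$$\{\Sh\}\sqcup\Pent(k)\;\cong\;\{\Sh\}\sqcup\big(k\times\GRT_1(k)\big).$$
\end{theo}

The last assertion follows from the first two and from Lemma \ref{straight}. Indeed, a nonzero $\lambda$ can be rescaled to $1$, and a natural isomorphism between two products with $\lambda=1$ belongs to $\D_1$. Parts (1) and (2) are proved in Sections \ref{sec:forests} and \ref{sec:pent}.

The bijection in (2) depends on the choice of a quantization functor, and we do not determine which solution it attaches to the quasi-shuffle. The parameter space is infinite-dimensional, since $\grt_1$ contains a free Lie algebra with one generator in each odd weight $\ge3$ \cite{Brown}. Equality is announced in \cite{OAI}; neither fact is used below.

\section{The Gerstenhaber operad}\label{sec:ger}

Our reference for operads is \cite{LV}. Let $\cP$ be an operad in chain complexes. In its operadic suspension $\cP'$, an element of arity $n$ and homological degree $j$ has cohomological degree $n-1-j$, and the partial compositions $\circ_i$ are those of $\cP$ up to sign. The graded commutator of
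$$\alpha\circ\beta=\sum_i\alpha\circ_i\beta$$
makes $\LL(\cP)=\prod_{n\ge2}\cP'(n)$ a differential graded Lie algebra. Its Maurer--Cartan elements are the solutions of degree one of $dm+m\circ m=0$.

The $\dk_n$ form an operad in Lie algebras. The map $\circ_i:\dk_n\oplus\dk_r\to\dk_{n+r-1}$ replaces the index $i$ by the interval $J=[i,i+r-1]$. After renumbering, it sends $t_{pi}\in\dk_n$ to $\sum_{q\in J}t_{pq}$, and it shifts the indices of $\dk_r$ into $J$. We need three chain operads.
\begin{itemize}
\item The Gerstenhaber operad $\cG$ has null differential. It is generated by a commutative product $\mu$ of degree $0$ and a bracket $b$ of degree $1$. The space $\cG(n)_j$ is spanned by the products of $n-j$ Lie monomials.
\item The operad $\cE$ consists of the Chevalley--Eilenberg complexes $\cE(n)=\Lambda\dk_n$.
\item The operad $\cB$ consists of the normalized bar complexes, $\cB(n)_j=(U\dk_n/k)^{\otimes j}$. Its compositions are defined with the Eilenberg--Zilber map.
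\end{itemize}
There are operad morphisms $\cG\to\cE\to\cB$. The first is given by $\mu\mapsto1$ and $b\mapsto t_{12}$, and the second by antisymmetrization. The second is the classical quasi-isomorphism, and the composite is a quasi-isomorphism by \cite[Section 4]{Ta2}. Hence so is the first.

These operads and morphisms are graded by weight, $b$ having weight one. Let $\LL_w(\cP)$ be the weight $w$ part of $\LL(\cP)$, and let $\LL_+(\cP)=\prod_{w\ge1}\LL_w(\cP)$. Since $\mu$ is associative, we can equip $\LL_+(\cP)$ with the differential
$$\partial=d+[\mu,-],$$
which preserves the weight. An element $y$ is Maurer--Cartan for $\partial$ if and only if $\mu+y$ is Maurer--Cartan for $d$.

The gauge group $\exp\LL^0_+(\cP)$ acts on these elements $y$; for $\cP=\cG$, this is the adjoint action on $\mu+y$. If $u$ starts in weight $w$, with component $u_w$, then
\begin{equation}\label{gauge}
e^u\cdot y\equiv y-\partial u_w\quad\text{modulo weights }>w.
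\end{equation}
Moreover, $e^u$ fixes $y$ if and only if $\partial_yu:=\partial u+[y,u]$ vanishes.

In weight $w$, the homological degree lies between $0$ and $w$. So $\LL_w(\cP)$ is the total complex of a double complex with finitely many rows, and the maps $\cG\to\cE\to\cB$ induce quasi-isomorphisms on each $\LL_w$. The Goldman--Millson theorem, in the form of \cite{DR}, states that a filtered quasi-isomorphism of complete differential graded Lie algebras induces a bijection on gauge classes of Maurer--Cartan elements. We get:

\begin{lemma}\label{GM}
The map $\LL_+(\cG)\to\LL_+(\cB)$ induces a bijection on gauge classes of Maurer--Cartan elements.
\end{lemma}

The cohomology in low degrees is as follows.

\begin{prop}\label{coh}
For $\cP=\cG,\cE,\cB$, the space $H^0(\LL_w(\cP))$ is spanned by the nonzero class of $b$ if $w=1$, and vanishes if $w>1$. For $\cP=\cE,\cB$, sending $\psi$ to the chain $\psi(t_{12},t_{23})\in\cP(3)_1$ defines an isomorphism $Z_w\cong H^1(\LL_w(\cP))$.
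\end{prop}

It is enough to treat $\cE$. The $\dk_n$ form a cosimplicial vector space $\dk_\bullet$. Its cofaces add an index at either end or double an index, and its codegeneracies delete an index. Up to sign, $[\mu,-]$ is the alternating sum of the cofaces. The row of homological degree $j\ge1$ is therefore the cochain complex of $\Lambda^j\dk_\bullet$, with $\Lambda^j\dk_n$ placed in total degree $n-1-j$. The row $j=0$ has weight zero and does not occur.

We have $\dk_0=\dk_1=0$, and $\dk_2=kt_{12}$ consists of cocycles. Thus $H^n(\dk_\bullet)=0$ for $n<2$, $H^2(\dk_\bullet)=kt_{12}$, and $H^3(\dk_\bullet)$ is the space of cocycles of $\dk_3$. In weight one, the coboundaries of $t_{12},t_{23},t_{13}\in\dk_3$ are $t_{12},t_{34},-t_{14}$, so there is no nonzero cocycle. In higher weights, the cocycle condition is the linearized pentagon equation. Hence $H^3(\dk_\bullet)=\bigoplus_wZ_w$.

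By the Eilenberg--Zilber and K\"unneth theorems, $H^*(\Lambda^j\dk_\bullet)$ is the graded $j$-th exterior power of $H^*(\dk_\bullet)$. It vanishes in cosimplicial degrees $n<2j$. For $j=2$, it also vanishes in degree $4$, because $H^2(\dk_\bullet)$ is a line in even degree. So the rows $j\ge2$ have no cohomology in total degrees $\le1$. The row $j=1$ is a subcomplex, and its inclusion therefore induces isomorphisms on $H^0$ and $H^1$.\qed

\section{Natural cobrackets}\label{sec:cob}

In this section, $C$ runs over the coalgebras dual to finite-dimensional nilpotent algebras. We write $c_{(1)}\otimes\dots\otimes c_{(n)}$ for the iterated coproduct of $c\in C$, and $h$ is a formal parameter.

The free $\cG'$-algebra on $C$ is $\bigoplus_{r\ge1}\Lambda^r\Lie(C)$ with the Schouten bracket, $\Lambda^r$ being in degree $r-1$. An element $\alpha=\sum_n\alpha_n$ of $\LL(\cG)$, with $\alpha_n$ of arity $n$, defines a derivation $D_\alpha$ of this algebra extended to $k[[h]]$:
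$$D_\alpha(c)=\sum_nh^{n-1}\alpha_n(c_{(1)},\dots,c_{(n)}).$$
By Lemma \ref{SW}, $\alpha\mapsto D_\alpha$ is injective, and every natural map from $C$ to $\cG'(n)\otimes_{\SG_n}C^{\otimes n}$ is of the form $c\mapsto\alpha_n(c_{(1)},\dots,c_{(n)})$. Coassociativity gives $D_\alpha D_\beta(c)=(-1)^{|\alpha||\beta|}D_{\beta\circ\alpha}(c)$. In particular, $[D_\alpha,D_\beta]=-D_{[\alpha,\beta]}$.

A derivation of degree one is the same as a $1$-cocycle $\Lie(C)\to\Lambda^2\Lie(C)$. Its square vanishes if and only if the co-Jacobi identity holds. Each $m\in\LL^1(\cG)$ with $m\circ m=0$ thus defines a cobracket $\delta_m$ making $\Lie(C)[[h]]$ a Lie bialgebra $\fa_m(C)$. We call such an $m$ a \emph{natural cobracket}, with the convention $u\wedge v=u\otimes v-v\otimes u$.

A \emph{morphism} from $m$ to $m'$ is a sequence $g=(g_n)_{n\ge1}$ of multilinear Lie polynomials such that
$$c\longmapsto\sum_nh^{n-1}g_n(c_{(1)},\dots,c_{(n)})$$
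defines a Lie bialgebra morphism $\fa_m(C)\to\fa_{m'}(C)$ for all $C$. The Lie algebra endomorphisms of this form with $g_1=1$ are the $\exp D_u$, for $u\in\LL^0(\cG)=\LL_+^0(\cG)$. Hence morphisms with $g_1=1$ are exactly gauge equivalences.

We recall the theorem of Etingof and Kazhdan \cite[Theorems 1.2 and 2.1]{EK}; see also \cite{EE}. Consider the topologically free Lie bialgebras $\fa$ over $k[[h]]$ whose cobracket $\delta$ vanishes modulo $h$. Consider also the topologically free Hopf algebras over $k[[h]]$ whose reduction modulo $h$ is an enveloping algebra. There is an equivalence $Q$ from the first category to the second, with the following properties.
\begin{itemize}
\item As a module, $Q(\fa)$ is the completed symmetric algebra $\Sym(\fa)$, and $Q(g)=\Sym(g)$ on morphisms.
\item The structure maps of $Q(\fa)$ are universal series, with rational coefficients, in the bracket and the cobracket of $\fa$.
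\item Their terms free of $\delta$ are the structure maps of $U\fa$, identified with the symmetric algebra by symmetrization. On $\fa$, the coproduct minus its opposite is $\delta$, up to terms of degree $\ge2$ in $\delta$.
\end{itemize}
We fix such a functor $Q$.

\begin{prop}\label{equiv}
Each natural cobracket $m$ determines a natural product $*_m$, whose commutator constant is given by $m_2=\lambda\mu$. Every natural product is conjugate under $\D_1$ to some $*_m$.

Moreover, the morphisms $g$ from $m$ to $m'$ are in bijection, compatibly with composition, with the natural Hopf morphisms $\phi_P$ from $*_{m'}$ to $*_m$. One has $P_1=g_1$, and $g=0$ corresponds to $P=0$. For an automorphism with $P_1=1$, one has $P_2=0$ if and only if $g_2=0$.
\end{prop}

Let us call \emph{family} a functor $C\mapsto H(C)$ to one of the two categories above, together with:
\begin{itemize}
\item a natural automorphism $\tau$, semilinear with respect to $h\mapsto2h$;
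\item a natural $k$-linear map $\iota:C\to H(C)$ such that $\tau\iota=\iota/2$, and which identifies $H(C)/hH(C)$ with $\Lie(C)$, respectively with $U\Lie(C)$.
\end{itemize}
A morphism of families is a natural transformation commuting with $\tau$.

We first identify the families. In the Hopf case, $\iota$ extends to an algebra isomorphism from $T(C)[[h]]$, with the concatenation product, onto $H(C)$. The automorphism $\tau$ acts on $h^aC^{\otimes n}$ by $2^{a-n}$. The counit vanishes on $C$, by naturality under $C\to0$. Since the coproduct commutes with $\tau$, its component $C\to C^{\otimes p}\otimes C^{\otimes q}$ is $h^{p+q-1}$ times a natural map. By Lemma \ref{SW}, this map is the transpose of some $M_{pq}\in\As(p+q)$.

Coassociativity is then the transpose of the associativity of the product defined by the $M_{pq}$. The latter consists of multilinear identities, which can be tested on finite-dimensional nilpotent algebras. Conversely, transposing a natural product and inserting these powers of $h$ gives a bialgebra deformation of $U\Lie(C)$, which automatically has an antipode. So the Hopf families are the natural products. By the same homogeneity argument, their morphisms are the transposes of the natural Hopf morphisms $\phi_P$. Likewise, the Lie families are the $\fa_m$, with the morphisms defined above.

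Next, the formulas defining $Q$ do not involve $h$. So $Q$ commutes with the base change $h\mapsto2h$, and it is also fully faithful on maps semilinear for this substitution. It sends a Lie family to a Hopf family, $\iota$ being followed by the inclusion $\fa\subset\Sym(\fa)$. It is fully faithful on families. We define $*_m$ by the family $Q(\fa_m)$.

Let $H$ be any Hopf family. Since $Q$ is an equivalence, we may write $H(C)=Q(\fa(C))$, with $\fa(C)$ functorial in $C$, and $\tau$ comes from $\fa(C)$. Compose $\iota$ with the projection $\Sym(\fa(C))\to\fa(C)$. This projection is natural and commutes with $\tau$. Modulo $h$, it is the identity on the space of primitive elements, which is $\Lie(C)$. Hence $\fa$ is a Lie family, say $\fa_m$. The two maps $\iota$ with values in $H(C)$ agree modulo $h$, so the product defined by $H$ is conjugate to $*_m$ under $\D_1$.

Finally, modulo $h^2$, the coproduct minus its opposite sends $c$ to $\lambda h\,c_{(1)}\wedge c_{(2)}$. This gives $m_2=\lambda\mu$. The remaining assertions follow from $Q(g)=\Sym(g)$, read exactly, modulo $h$ and modulo $h^2$.\qed

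\section{Forests and the rigidity of shuffles}\label{sec:forests}

The morphism $\cG\to\cE$ is injective, being a quasi-isomorphism from a complex with null differential. Its image consists of linear combinations of exterior products of generators $t_{ij}$. We view such a product as a graph $\Gamma$ on $[1,n]$, and write $\alpha_\Gamma$ for its coefficient in $\alpha$, which is defined up to sign.

Let $\beta$ have arity $r$ and let $J=[i,i+r-1]$. The definition of $\circ_i$ gives
\begin{equation}\label{graph}
(\alpha\circ_i\beta)_\Gamma=\pm\,\alpha_{\Gamma/J}\,\beta_{\Gamma|J}.
\end{equation}
Here $\Gamma|J$ is the induced graph. The graph $\Gamma/J$ is obtained by deleting the edges inside $J$ and collapsing $J$ to a vertex, and a graph with a multiple edge has coefficient zero. If $\Gamma|J$ and $\Gamma/J$ are forests, so is $\Gamma$. As $\mu$ and $b$ are forests, an element of $\cG(n)_j$ involves only forests, each made of $n-j$ trees.

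\begin{lemma}\label{square}
Let $n\ge3$ and let $\alpha\in\cG(n)_{n-2}$ be nonzero. Then $\alpha\circ\alpha\ne0$.
\end{lemma}

Choose a forest $F$ with $\alpha_F\ne0$. It has two trees and at least three vertices, so the vertices $1$ and $n$ are not both isolated. We assume that $1$ is not isolated; the other case is its mirror image.

Let $\Gamma$ be the graph on $[1,2n-1]$ made of two copies of $F$. The first one is on $\{1,2,\dots,n\}$, and the second one is on $\{1,n+1,\dots,2n-1\}$, with the vertices in the same order. For $J=[1,n]$, both $\Gamma|J$ and $\Gamma/J$ are equal to $F$. Thus $(\alpha\circ_1\alpha)_\Gamma=\pm\alpha_F^2$.

Let now $2\le i\le n$ and $J=[i,i+n-1]$. The common vertex of the two copies is not in $J$, so that $\Gamma|J$ is the disjoint union of $F|[i,n]$ and of a copy of $F|[2,i]$. If it had only two components, these two graphs would be connected. They share the vertex $i$ in $F$, so $F|[2,n]$ would be connected. Since $1$ is not isolated, $F$ would be connected, which is false. Hence $\alpha_{\Gamma|J}=0$. By \eqref{graph}, we conclude that $(\alpha\circ\alpha)_\Gamma=\pm\alpha_F^2\ne0$.\qed

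\begin{cor}\label{zero}
A natural cobracket $m$ with $m_2=0$ is zero.
\end{cor}

Otherwise, let $m_n$ be its nonzero component of least arity. Then $n\ge3$, and the component of arity $2n-1$ of $m\circ m=0$ is $m_n\circ m_n$, contradicting the Lemma.\qed

By Proposition \ref{equiv}, all natural products with $\lambda=0$ are therefore conjugate under $\D_1$ to the same one. The shuffle product is among them, and part (1) of Theorem \ref{main} follows.

\section{The pentagon equation revisited}\label{sec:pent}

Let $\lambda\ne0$. The equation $m\circ m=0$ is homogeneous and the gauge action on $m$ is linear, so dividing $m$ by $\lambda$ reduces us to $m_2=\mu$. Then $m=\mu+y$, where $y$ is a Maurer--Cartan element of $\LL_+(\cG)$. By Proposition \ref{equiv} and Lemma \ref{GM}, it remains to classify the Maurer--Cartan elements of $\LL_+(\cB)$ up to gauge equivalence.

For $\psi\in Z_w$, we write $\langle\psi\rangle$ for the cocycle of $\LL^1_w(\cB)$ given by Proposition \ref{coh}, multiplied by a fixed sign specified in the next proof.

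\begin{lemma}\label{yPhi}
There is a map $\Phi\mapsto y_\Phi$ from $\Pent(k)$ to the Maurer--Cartan elements of $\LL_+(\cB)$ with the following properties. It sends $1$ to $0$. If $\psi\in Z_w$ and $\Phi'\equiv\Phi+\psi$ modulo weights $>w$, then $y_{\Phi'}\equiv y_\Phi+\langle\psi\rangle$ modulo weights $>w$.
\end{lemma}

The construction is the nonsymmetric part of the one in \cite{Ta2}. Let $\Pa(n)$ be the groupoid whose objects are the bracketings of $x_1\cdots x_n$, with exactly one arrow from any object to any other. These groupoids form a nonsymmetric operad. So do the normalized chain complexes $N(n)$ of their nerves, which have no homology in positive degrees.

Choose once and for all a Maurer--Cartan element $\sum_{n\ge2}e_n$ of $\LL(N)$, with $e_n\in N(n)_{n-2}$, as follows. Take for $e_2$ the object $x_1x_2$. Take for $e_3$ the arrow $(x_1x_2)x_3\to x_1(x_2x_3)$, with the sign for which $de_3=-e_2\circ e_2$. For $n\ge4$, the chain $-\sum_{p+q=n+1}e_p\circ e_q$ is a cycle of positive degree, so it is the boundary of some $e_n$. The sign in $\langle\psi\rangle$ is that of $e_3$.

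By Mac Lane's coherence theorem, $\Phi\in\Pent(k)$ defines a morphism of operads in groupoids from $\Pa$ to the groups $\exp\widehat{\dk}_n$. It sends the above arrow to $\Phi(t_{12},t_{23})$. On chains, we obtain an operad morphism from $N$ to the weight completion of $\cB$. It sends a string of arrows with images $g_1,\dots,g_j$ to $(g_1-1)\otimes\dots\otimes(g_j-1)$. Let $\mu+y_\Phi$ be the image of $\sum_ne_n$. Then $y_\Phi$ is a Maurer--Cartan element of $\LL_+(\cB)$, and it vanishes for $\Phi=1$.

If $\Phi$ is replaced by $\Phi'$, each $g_i$ changes only in weights $\ge w$. For $n\ge4$, the image of $e_n$ is a sum of tensors with at least two factors of positive weight. It therefore changes only in weights $>w$. The image of $e_3$ changes by $\langle\psi\rangle$ in weight $w$.\qed

\begin{lemma}\label{lift}
Let $y$ be a Maurer--Cartan element of $\LL_+(\cB)$. Every cocycle of $\LL^0_w(\cB)$ is the weight $w$ component of an element $z$ of weight $\ge w$ such that $\partial_yz=0$.
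\end{lemma}

For a coboundary $\partial s$, take $z=\partial_ys$. By Proposition \ref{coh}, it remains to treat the cocycle $b$.

Conjugacy by the gauge group does not change the lowest component of $z$. By Lemma \ref{GM}, we may thus assume that $y$ comes from $\LL_+(\cG)$. The product $*_{\mu+y}$ has $\lambda=1$. By \eqref{S2}, its automorphism $S^2$ has $P_1=1$ and $P_2\ne0$. By Proposition \ref{equiv}, it yields a gauge transformation $e^z$ which fixes $y$, and whose component of weight one is a nonzero multiple of $b$. Then $\partial_yz=0$, and we rescale $z$.\qed

\begin{prop}\label{bij}
Every Maurer--Cartan element of $\LL_+(\cB)$ is gauge equivalent to $y_\Phi$ for exactly one $\Phi\in\Pent(k)$.
\end{prop}

Let us prove existence. Let $y$ be a Maurer--Cartan element, and suppose that $g\cdot y$ and $y_\Phi$ agree in weights $<w$. This holds for $w=1$, with $g=1$ and $\Phi=1$. Subtracting the two Maurer--Cartan equations shows that the weight $w$ part of $g\cdot y-y_\Phi$ is a cocycle. By Proposition \ref{coh}, it can be written $\langle\psi\rangle+\partial u$, with $\psi\in Z_w$ and $u\in\LL_w^0(\cB)$.

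Choose $\Phi'$ as in Lemma \ref{extend}. By \eqref{gauge} and Lemma \ref{yPhi}, the elements $e^ug\cdot y$ and $y_{\Phi'}$ agree in weights $\le w$. This step modifies $g$ and $\Phi$ only in weights $\ge w$. The process therefore converges, and in the limit $g\cdot y=y_\Phi$.

Let us prove uniqueness. Suppose that $y_{\Phi'}=e^u\cdot y_\Phi$, and that $\Phi'-\Phi$ starts with $\psi\ne0$ in weight $w$. Suppose that $u$ starts in weight $v<w$. Then $\partial u_v=0$, by \eqref{gauge} and Lemma \ref{yPhi}. Lemma \ref{lift} provides an element $z$ starting with $u_v$ such that $e^z$ fixes $y_\Phi$. Replacing $e^u$ by $e^ue^{-z}$ increases $v$.

After finitely many steps, $u$ has weight $\ge w$. Then \eqref{gauge} gives $\langle\psi\rangle=-\partial u_w$, which contradicts Proposition \ref{coh}.\qed

This completes the proof of Theorem \ref{main}.

\section{Natural Hopf morphisms}

Over commutative algebras, $\QSh$ has a natural Hopf endomorphism for each series $(1+X)^t-1$; see \cite{FP1}. Over associative algebras, only $t=0$ and $t=1$ survive, and a different one-parameter group appears. We call a Hopf morphism \emph{trivial} if it is the counit followed by the unit.

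\begin{theo}\label{morph}
A natural Hopf morphism between two natural deformations which are not both isomorphic to $\Sh$ is either trivial or invertible. The natural Hopf automorphisms of a deformation not isomorphic to $\Sh$, in particular of $\QSh$, are the $S^{2t}$, $t\in k$. They form a group isomorphic to $(k,+)$.
\end{theo}

By Lemma \ref{straight} and Proposition \ref{equiv}, the first assertion concerns a morphism $g$ from $m$ to $m'$, where $m$ and $m'$ are not both zero. It satisfies
\begin{equation}\label{inter}
\delta_{m'}\circ g=(g\otimes g)\circ\delta_m .
\end{equation}
If $g_1\ne0$, then $g$ is invertible. Suppose that $g\ne0$ and that its first nonzero component $g_n$ has arity $n\ge2$. On $C$, the right-hand side of \eqref{inter} only has components of arity $\ge2n$.

Assume that $m'\ne0$. By Corollary \ref{zero}, $m'_2$ is a nonzero multiple of $\mu$. Since $n+1<2n$, the component of arity $n+1$ of \eqref{inter} gives $g_n\circ\mu=0$. Choose a tree $F$ occurring in $g_n\in\cG(n)_{n-1}$. Let $\Gamma$ consist of the isolated vertex $1$ and of a copy of $F$ on $[2,n+1]$. Then $\Gamma/[1,2]=F$, whereas $\Gamma/[i,i+1]$ is disconnected for $i\ge2$. By \eqref{graph}, $(g_n\circ\mu)_\Gamma\ne0$, a contradiction.

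Assume that $m'=0$. Then $m_2$ is a nonzero multiple of $\mu$. The component of arity $2n$ of \eqref{inter} gives $g_n(x_1,\dots,x_n)\wedge g_n(x_{n+1},\dots,x_{2n})=0$, again a contradiction. This proves the first assertion.

For the second one, we may assume that the product is $*_{\mu+y}$, so that $\lambda=1$. Let $\phi_P$ be a natural Hopf automorphism. It preserves $\lambda$, hence $P_1=1$. Applying $\pi$ to $\phi_P(a*a')=a*a'$, for letters $a,a'$, gives $P_2(a,a')+P_2(a',a)=0$. So $P_2$ is a multiple of the commutator.

The map $P\mapsto P_2$ is additive on $\D_1$. By \eqref{S2}, there is thus a unique $t$ such that $\phi_P\circ S^{-2t}$ has no component in $\As(2)$. This automorphism corresponds to a gauge transformation $e^u$ fixing $y$, where $u\in\LL_+^0(\cG)$ has no component of weight one. If $u\ne0$, its lowest component is a nonzero cocycle of degree $0$ and weight $\ge2$. This is excluded by Proposition \ref{coh}, since $\LL(\cG)$ has no element of degree $-1$. Hence $\phi_P=S^{2t}$.\qed

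\section{A new family of quasi-shuffle products}

We conclude by making the first modulus explicit. Set
\begin{multline*}
\Omega(a_1,a_2,b_1,b_2)=\sum_{\sigma,\rho\in\SG_2}\mathrm{sgn}(\sigma)\,\mathrm{sgn}(\rho)\,\big(a_{\sigma(1)}\cdot b_{\rho(1)}\cdot a_{\sigma(2)}\cdot b_{\rho(2)}\\
-b_{\rho(1)}\cdot a_{\sigma(1)}\cdot b_{\rho(2)}\cdot a_{\sigma(2)}\big).
\end{multline*}
This element of $A$ vanishes when $A$ is commutative.

\begin{cor}\label{family}
For every $\gamma\in k$, there is a natural product $\star_\gamma$ which agrees with the quasi-shuffle product on all pairs of words of total length at most four, except that
$$a_1a_2\star_\gamma b_1b_2=a_1a_2\star b_1b_2+\gamma\,\Omega(a_1,a_2,b_1,b_2).$$
No two of these products are naturally isomorphic.
\end{cor}

We need to know how $*_m$ depends on $m$.

\begin{lemma}\label{compare}
Let $m,m'$ be natural cobrackets which agree in arities $<n$. Then $*_m$ and $*_{m'}$ have the same $M_{pq}$ for $p+q<n$. For $p+q=n$, their $M_{pq}$ differ by the transpose of the corresponding component of $\frac12(m'_n-m_n)$.
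\end{lemma}

The cobrackets $\delta_m$ and $\delta_{m'}$ agree modulo $h^{n-1}$. Hence so do the products of $Q(\fa_m)$ and $Q(\fa_{m'})$, and the two identifications of their common underlying module with $T(C)[[h]]$.

Consider the reduced coproduct of $c\in C$. It has no term free of $\delta$, so it is divisible by $h$, and the choice of identification does not matter modulo $h^n$. A universal term linear in $\delta$ is obtained from $\delta(c)$, possibly followed by one bracket. The counit axiom excludes the terms lying in one tensor factor. The linear term is therefore a multiple of $\delta(c)$, and the condition on the opposite coproduct shows that it is $\frac12\delta(c)$. The terms of degree $\ge2$ in $\delta$ agree for $m$ and $m'$ modulo $h^n$.\qed

Let us prove the Corollary. In $\LL_+(\cG)$, the components of degree one and weights $1$ and $2$ have arities $3$ and $4$. We have $H^1(\LL_1(\cG))=0$, and $\LL^0_1(\cG)=kb$ consists of cocycles. So every Maurer--Cartan element $y=m-\mu$ vanishes in weight one, and $m_4$ is a cocycle.

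If $y$ and $e^u\cdot y$ both vanish in weight one, in $\LL_+(\cG)$ or in $\LL_+(\cB)$, then $\partial u_1=0$, and their weight two parts differ by $\partial u_2$. The class of $m_4$ in $H^1(\LL_2(\cG))$ is therefore a gauge invariant. Every class occurs, by Lemmas \ref{extend}, \ref{yPhi} and \ref{GM} and Proposition \ref{coh}. By \eqref{gauge}, every cocycle of $\LL^1_2(\cG)$ occurs as $m_4$.

Let $\xi=[x_1,x_3]\wedge[x_2,x_4]\in\cG'(4)$. Its transpose is $\Omega$, and its image in $\cE(4)$ is $\pm t_{13}t_{24}$, where we omit the exterior product signs. It is a cocycle, since
\begin{multline*}
t_{24}t_{35}-(t_{14}+t_{24})t_{35}+t_{14}(t_{25}+t_{35})\\
-(t_{13}+t_{14})t_{25}+t_{13}(t_{24}+t_{25})-t_{13}t_{24}=0 .
\end{multline*}
The coefficient of $t_{13}t_{24}$ in the coboundary of $p\,t_{12}t_{13}+q\,t_{12}t_{23}+r\,t_{13}t_{23}$ is $-p+q-r$. This vanishes on the elements $t_{12}(t_{13}+t_{23})$ and $t_{23}(t_{12}+t_{13})$, which span $\cG(3)_2$. So $\xi$ is not a coboundary.

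Choose $m$ and $P\in\D_1$ such that $\phi_P$ conjugates $*_m$ to the quasi-shuffle product. For each $\gamma$, choose a natural cobracket $m^\gamma$ with $m^\gamma_2=\mu$, $m_3^\gamma=0$ and $m_4^\gamma=m_4+2\gamma\xi$. Define $\star_\gamma$ as the conjugate of $*_{m^\gamma}$ by $\phi_P$. Conjugating two products by the same element of $\D_1$ does not change the lowest term of their difference, so Lemma \ref{compare} gives the stated formulas. All these products have $\lambda=1$, and the classes of the $m_4^\gamma$ are distinct. They are therefore pairwise non-isomorphic.\qed

\end{document}
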